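\documentclass[11pt,draftclsnofoot]{IEEEtran}
\onecolumn

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algpseudocode}
\usepackage{algorithm}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eb}{\overline{\varepsilon}}
\newcommand{\Cfb}{C^{\mathrm{fb}}_{(0,k)}(\varepsilon)}
\newcommand{\Cnc}{C^{\mathrm{nc}}_{(0,k)}(\varepsilon)}

\begin{document}
\title{A Short Proof of the Feedback Capacity of the $(0,k)$-RLL Input-Constrained BEC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The binary erasure channel (BEC) whose input may not contain $k+1$ consecutive `$0$'s is considered. Peled, Sabag and Permuter determined its feedback capacity, achieved it with a zero-error variable-length code, and showed that it is unchanged if the encoder learns of each erasure just before transmitting. A short, self-contained proof of all three statements is given, for every $k\geq1$ and every erasure probability. A scalar recursion defines a constant $\rho$ and a weight on output sequences. Under every admissible encoder, the weight of the first $n$ outputs is $2^{-n\rho+O(\sqrt n)}$ with high probability. The converse follows because the weights sum to one for each erasure pattern. Achievability follows because, in an explicit scheme, the weight bounds the fraction of wrong messages that survive. A telescoping sum identifies $\rho$ with the known capacity formula. The only tools are the inequalities of Chebyshev and Gibbs, and the argument also yields the strong converse.
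\end{abstract}

\section{Introduction}\label{sec:intro}
A receiver that recovers its clock from the data loses synchronization during a long stretch without transitions. Recording systems therefore use the $(0,k)$-runlength limited (RLL) constraint, which forbids $k+1$ consecutive `$0$'s. This paper concerns the transmission of such sequences over a binary erasure channel (BEC) with erasure probability $\varepsilon$. Two models are treated. In the feedback model the encoder sees the past outputs. In the non-causal model it is also told whether the current symbol will be erased.

Peled, Sabag and Permuter \cite{PSP} proved that both models have capacity
\begin{equation*}
\max_{0\leq\delta_{k-1}\leq\frac12}
\frac{\sum_{j=0}^{k-1}\eb^{\,j+1}H_2(\delta_j)\prod_{m=0}^{j-1}\delta_m}
{1+\sum_{j=0}^{k-1}\eb^{\,j+1}\prod_{m=0}^{j}\delta_m},
\end{equation*}
where $\eb=1-\varepsilon$ and the other parameters are obtained from $\delta_{k-1}$ through Eq.~\eqref{eq:deltas} below. We give a short proof of their result.

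The case $k=1$ was solved earlier by Sabag, Permuter and Kashyap \cite{SPK} using dynamic programming. For general $k$, the only complete proof we know of is that of \cite{PSP}, whose arXiv version has three parts. The lower bound analyzes a labeling scheme through the stationary distribution of a Markov chain, and refers to \cite{SPK} for the control of rounding errors. The upper bound reduces the problem to a restricted class of encoders, and then to time-invariant Markov laws by the method of types. The longest part matches the two bounds, by an induction on the partial derivatives of a function of $k$ variables and an analysis of its boundary behavior. General graph-based bounds on feedback capacity are developed in \cite{SPP,SHP}, and the upper bound of \cite{SPP} was used in \cite{RK} to settle the $(d,\infty)$-RLL constraint.

Our proof fixes the optimal parameters at the outset, by a scalar recursion. One identity (Lemma~\ref{lem:weight}) then serves for both achievability and the converse, so there are no bounds to match. The rounding errors disappear once the scheme splits the number of \emph{wrong} messages in the desired proportion (Lemma~\ref{lem:list}). No stationary distribution, typical set, derivative or earlier coding theorem is needed.

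Several ingredients are borrowed. Apart from the rounding rule and the bookkeeping, the coding scheme is that of \cite{SPK,PSP}, which is in the tradition of Horstein \cite{Horstein}. In particular, the idea of moving the label `$0$' to the opposite end of the message set after an erasure comes from \cite{SPK,PSP}. Pairing a test distribution on the outputs with a solution of a Bellman equation is the duality method of \cite{HSPKS,HSAP}; see also \cite{Thangaraj} for RLL constraints. Varshney \cite[Sec.~III]{Varshney} gives a pathwise martingale form of that method, and Lemma~\ref{lem:weight} is an identity of the same kind. Deriving a strong converse from Chebyshev's inequality goes back to Wolfowitz \cite{Wolfowitz}. What we add is the explicit solution \eqref{eq:u} for this channel, and the rounding rule that lets the same test distribution prove achievability.

Section~\ref{sec:def} sets up the two models, and Section~\ref{sec:main} states the results and the plan of the proof. Section~\ref{sec:weight} proves the identity, which is applied to the coding scheme in Section~\ref{sec:scheme} and to the upper bound in Section~\ref{sec:upper}. The Appendix evaluates the capacity expression.

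\section{Notations and Problem Definition}\label{sec:def}
\subsection{Notations}
We use capitals for random variables, lower case for their values, and $y^n$ for $(y_1,\ldots,y_n)$. Logarithms are to base $2$, and an empty product equals $1$. For $\alpha\in[0,1]$, let $\overline{\alpha}=1-\alpha$ and $H_2(\alpha)=-\alpha\log\alpha-\overline{\alpha}\log\overline{\alpha}$. Gibbs' inequality states that $H_2(\alpha)\leq-\alpha\log\beta-\overline{\alpha}\log\overline{\beta}$ for all $\beta\in(0,1)$, with equality when $\alpha=\beta$.

\subsection{Problem Definition}
Fix $k\geq1$ and $\varepsilon\in[0,1]$. The message $M$ is uniform on $\{1,\ldots,N\}$. The erasure indicators $\theta_1,\theta_2,\ldots\in\{0,1\}$ are i.i.d.\ with mean $\varepsilon$ and are independent of $M$. On input $X_i\in\{0,1\}$, the channel outputs $Y_i=X_i$ if $\theta_i=0$, and $Y_i={?}$ if $\theta_i=1$.

\begin{definition}
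An $(n,N)$ \emph{code} consists of a decoder $\Psi:\{0,1,?\}^n\to\{1,\ldots,N\}$ and encoding functions for $i=1,\ldots,n$, of the form
\begin{equation*}
X_i=f_i(M,Y^{i-1})\quad\text{(feedback model)},\qquad
X_i=g_i(M,\theta^i)\quad\text{(non-causal model)}.
\end{equation*}
Whatever their arguments, the encoding functions must never produce $k+1$ consecutive `$0$'s. The error probability is $P_e^{(n)}=\Pr(\Psi(Y^n)\neq M)$. A rate $R\geq0$ is \emph{achievable} if $P_e^{(n)}\to0$ for some sequence of $(n,\lceil2^{nR}\rceil)$ codes. The suprema of the achievable rates in the two models are denoted by $\Cfb$ and $\Cnc$.
\end{definition}

In both models $Y^i$ is a function of $(M,\theta^i)$. In particular, every feedback code is also a non-causal code.

\section{Main Results}\label{sec:main}
For $\delta_0,\ldots,\delta_{k-1}\in[0,1]$, let
\begin{equation}\label{eq:R}
R_\varepsilon(\delta_0,\ldots,\delta_{k-1})=
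\frac{\sum_{j=0}^{k-1}\eb^{\,j+1}H_2(\delta_j)\prod_{m=0}^{j-1}\delta_m}
{1+\sum_{j=0}^{k-1}\eb^{\,j+1}\prod_{m=0}^{j}\delta_m}.
\end{equation}
We prove the following two theorems of \cite{PSP}.

\begin{theorem}\label{thm:capacity}
For all $k\geq1$ and $\varepsilon\in[0,1]$,
\begin{equation}\label{eq:capacity}
\Cfb=\max_{0\leq\delta_{k-1}\leq\frac12}R_\varepsilon(\delta_0,\ldots,\delta_{k-1}),
\end{equation}
where $\overline{\delta}_k=1$ and
\begin{equation}\label{eq:deltas}
\delta_j=\frac{\delta_{j+1}}{\delta_{j+1}+\overline{\delta}_{j+1}\left(\overline{\delta}_{j+1}/\overline{\delta}_{j+2}\right)^{\eb}},\qquad j=0,\ldots,k-2.
\end{equation}
Algorithm~\ref{alg} achieves this capacity as a block code. For $\varepsilon<1$, it also achieves it as a zero-error variable-length code.
\end{theorem}

\begin{theorem}\label{thm:nc}
For all $k\geq1$ and $\varepsilon\in[0,1]$, we have $\Cnc=\Cfb$.
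\end{theorem}

The proof is built on one recursion. For $t\in[0,1]$, define
\begin{equation}\label{eq:u}
u_{k+1}=0,\qquad u_j=t\,(1+u_{j+1})^{\eb},\qquad j=k,k-1,\ldots,0.
\end{equation}
Then $u_0$ is a continuous and strictly increasing function of $t$, which vanishes at $t=0$ and is at least $1$ at $t=1$. From now on, $t\in(0,1]$ is the value for which $u_0=1$, and we set
\begin{equation}\label{eq:star}
\rho=-\log t,\qquad \delta_j^*=\frac{u_{j+1}}{1+u_{j+1}},\qquad j=0,\ldots,k.
\end{equation}
Note that $\delta_k^*=0$. We also put $\delta_j^*=0$ for $j>k$.

The map $u\mapsto t(1+u)^{\eb}$ is nondecreasing, so applying it repeatedly to $u_{k+1}<u_k$ gives
\begin{equation}\label{eq:order}
2^{-\rho}=u_k\leq u_{k-1}\leq\cdots\leq u_0=1.
\end{equation}
Hence $\delta_j^*\leq\frac12$ for all $j$. In logarithmic form, \eqref{eq:u} reads
\begin{equation}\label{eq:bellman}
\eb\log(1+u_{j+1})=\rho+\log u_j,\qquad j=0,\ldots,k.
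\end{equation}
The case $j=0$ shows that $\rho\leq1$, and that $\rho>0$ when $\varepsilon<1$.

We shall show that both capacities equal $\rho$ through the chain
\begin{equation}\label{eq:chain}
\rho\stackrel{(a)}{\leq}\Cfb\stackrel{(b)}{\leq}\Cnc\stackrel{(c)}{\leq}\rho,
\end{equation}
where
\begin{itemize}
\item Inequality (a) is proved in Section~\ref{sec:scheme}, together with the claims about Algorithm~\ref{alg}.
\item Inequality (b) holds because feedback codes are non-causal codes.
\item Inequality (c) is proved in Section~\ref{sec:upper}.
\end{itemize}
The next lemma, which is proved in the Appendix, converts $\rho$ into the form \eqref{eq:capacity}. Together with \eqref{eq:chain}, it gives Theorems~\ref{thm:capacity} and~\ref{thm:nc}.

\begin{lemma}\label{lem:formula}
The maximum of $R_\varepsilon$ over $[0,1]^k$ and the maximum in \eqref{eq:capacity} both equal $\rho$, and both are attained at $(\delta_0^*,\ldots,\delta_{k-1}^*)$.
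\end{lemma}

For example, when $\varepsilon=0$ the condition $u_0=1$ becomes $t+t^2+\cdots+t^{k+1}=1$, which is Shannon's characteristic equation for the noiseless constraint \cite{Shannon}.

\section{The Weight of the Channel Output}\label{sec:weight}
For an output sequence $y^n$, let $s_i$ be the length of the run of `$0$'s at the end of $y^i$. Thus $s_0=0$, and $s_i=s_{i-1}+1$ if $y_i=0$, while $s_i=0$ if $y_i\in\{1,?\}$. The \emph{weight} of $y^n$ is
\begin{equation*}
Q(y^n)=\prod_{i=1}^n q(y_i\mid s_{i-1}),\qquad\text{where}\quad
q(0\mid j)=\delta_j^*,\quad q(1\mid j)=1-\delta_j^*,\quad q({?}\mid j)=1.
\end{equation*}
Let $W_n=-\log Q(Y^n)$. The following lemma shows that the encoder has no control over the rate at which $W_n$ grows.

\begin{lemma}\label{lem:weight}
For any code in either model, let $G_i=\log(1+u_{S_{i-1}+1})$ and $Z_n=\sum_{i=1}^n(\varepsilon-\theta_i)G_i$. Then
\begin{equation}\label{eq:identity}
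W_n=n\rho+Z_n-\log u_{S_n}.
\end{equation}
Consequently, for every $\gamma>0$,
\begin{equation}\label{eq:conc}
\Pr\left(n\rho-\gamma\leq W_n\leq n\rho+\gamma+1\right)\geq1-\frac{n}{\gamma^2}.
\end{equation}
\end{lemma}
\begin{proof}
An output `$0$' comes from an input `$0$', so the constraint forces $S_i\leq k$. Since $u_0=1$, in each of the three cases $Y_i=0,1,?$ we have
\begin{equation}\label{eq:step}
q(Y_i\mid S_{i-1})=\frac{u_{S_i}}{(1+u_{S_{i-1}+1})^{1-\theta_i}}.
\end{equation}
Write $1-\theta_i=\eb+(\varepsilon-\theta_i)$ and apply \eqref{eq:bellman} to get
\begin{equation*}
-\log q(Y_i\mid S_{i-1})=\rho+(\varepsilon-\theta_i)G_i+\log u_{S_{i-1}}-\log u_{S_i}.
\end{equation*}
Summing over $i$ gives \eqref{eq:identity}, because $u_{S_0}=1$.

The variable $G_i\in[0,1]$ is a function of $(M,\theta^{i-1})$, whereas $\varepsilon-\theta_i$ has mean zero and is independent of $(M,\theta^{i-1})$. The terms of $Z_n$ are therefore orthogonal and bounded by $1$ in absolute value, so $\mathbb{E}[Z_n^2]\leq n$. By Chebyshev's inequality, $\Pr(|Z_n|>\gamma)\leq n/\gamma^2$. This proves \eqref{eq:conc}, since $0\leq-\log u_{S_n}\leq\rho\leq1$ by \eqref{eq:order}.
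\end{proof}

\section{Optimal Coding Scheme with Feedback}\label{sec:scheme}
This section describes the scheme, checks that it obeys the constraint, and shows that its rate is $\rho$.

\subsection{Coding Scheme}
Both terminals keep an ordered list $L$ of the messages that are consistent with the outputs so far. They update it as in Algorithm~\ref{alg}, using the outputs alone. The true message is never deleted.

\begin{algorithm}[h]
\caption{Coding Scheme}\label{alg}
\begin{algorithmic}
\State $L\gets(1,\ldots,N)$
\For{$i=1,2,\ldots$}
\State $z_i\gets\big\lceil\delta^*_{s_{i-1}}\,(|L|-1)\big\rceil$
\State Label the first $z_i$ entries of $L$ with `$0$', and all other messages with `$1$'
\State Send the label of the true message, and observe $y_i$
\State If $y_i\neq{?}$, delete from $L$ the entries whose label differs from $y_i$
\State Reverse the order of $L$
\EndFor
\end{algorithmic}
\end{algorithm}

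Let $L_i$ be the list after $i$ channel uses. The block code stops at time $n$ and decodes to the first entry of $L_n$. The variable-length code stops at the first time $\tau$ with $|L_\tau|=1$, and so it never errs.

\subsection{Feasibility of the Scheme}
\begin{lemma}\label{lem:feasible}
For any output sequence, no message is labeled `$0$' at $k+1$ consecutive times.
\end{lemma}
\begin{proof}
Suppose that $m$ is labeled `$0$' at two consecutive times $i$ and $i+1$. We claim that $y_i=0$. If $y_i=1$, then $m$ is deleted, and is labeled `$1$' from then on. If $y_i={?}$, then $L_i$ is the reverse of $L_{i-1}$, so $m$ is among both the first $z_i$ and the last $z_{i+1}$ entries of $L_{i-1}$. This is impossible: with $a=|L_{i-1}|$, the bound $\delta_j^*\leq\frac12$ gives $z_i,z_{i+1}\leq\lceil(a-1)/2\rceil=\lfloor a/2\rfloor$.

Thus, if $m$ were labeled `$0$' at times $i-k,\ldots,i$, we would have $y_{i-k}=\cdots=y_{i-1}=0$. But then $s_{i-1}\geq k$ and $z_i=0$, so no message is labeled `$0$' at time $i$.
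\end{proof}

\subsection{Rate Analysis}
The choice of $z_i$ ensures that the surviving fraction of the $N-1$ wrong messages never exceeds the weight of the output.

\begin{lemma}\label{lem:list}
For every $n\geq0$, we have $|L_n|-1\leq(N-1)\,Q(Y^n)$. In particular, $|L_n|=1$ whenever $W_n\geq\log N$.
\end{lemma}
\begin{proof}
Let $r=|L_{i-1}|-1$ and $\delta=\delta^*_{S_{i-1}}$. Then
\begin{equation*}
|L_i|-1=\begin{cases}
\lceil\delta r\rceil-1\leq\delta r, & Y_i=0,\\
r-\lceil\delta r\rceil\leq(1-\delta)r, & Y_i=1,\\
r, & Y_i={?}.
\end{cases}
\end{equation*}
In each case $|L_i|-1\leq q(Y_i\mid S_{i-1})\,r$, and the bound follows by induction. If $W_n\geq\log N$, then the nonnegative integer $|L_n|-1$ is at most $(N-1)/N$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:rate}
The block code achieves every rate $0\leq R<\rho$. If $\varepsilon<1$, the variable-length code satisfies $\mathbb{E}[\tau]\leq(\log N+2)/\rho$.
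\end{lemma}
\begin{proof}
Take $N=\lceil2^{nR}\rceil$ and $\gamma=n^{2/3}$. For large $n$ we have $\log N\leq n\rho-\gamma$, so Lemma~\ref{lem:list} and \eqref{eq:conc} give
\begin{equation*}
P_e^{(n)}\leq\Pr(W_n<\log N)\leq n^{-1/3}.
\end{equation*}

For the second claim we may assume $N\geq2$. Fix $n\geq1$ and let $T=\min(\tau,n)$. Since $|L_{T-1}|>1$, Lemma~\ref{lem:list} gives $W_{T-1}<\log N$. The right side of \eqref{eq:step} is at least $2^{-\rho}/2\geq\frac14$, so $W_T\leq\log N+2$. By \eqref{eq:identity}, it follows that $\rho T+Z_T\leq\log N+2$. The event $\{\tau\geq i\}$ is determined by $(M,\theta^{i-1})$, and therefore
\begin{equation*}
\mathbb{E}[Z_T]=\sum_{i=1}^n\mathbb{E}\left[(\varepsilon-\theta_i)\,G_i\,\mathbf{1}_{\{\tau\geq i\}}\right]=0.
\end{equation*}
Hence $\rho\,\mathbb{E}[\min(\tau,n)]\leq\log N+2$, and we let $n\to\infty$.
\end{proof}

Since the rate $0$ is always achievable, this proves inequality (a) of \eqref{eq:chain}. For $\varepsilon<1$, it also shows that the zero-error code has rate $\liminf_{N\to\infty}\log N/\mathbb{E}[\tau]\geq\rho$.

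\section{Non-Causal Upper Bound}\label{sec:upper}
Inequality (c) of \eqref{eq:chain} follows from the other side of \eqref{eq:conc}, in the form of a strong converse.

\begin{lemma}\label{lem:converse}
For every $(n,N)$ non-causal code and every $\gamma>0$,
\begin{equation*}
1-P_e^{(n)}\leq\frac{2^{n\rho+\gamma+1}}{N}+\frac{n}{\gamma^2}.
\end{equation*}
In particular, $P_e^{(n)}\to1$ for every sequence of codes of rate $R>\rho$.
\end{lemma}
\begin{proof}
Let $b=n\rho+\gamma+1$, and fix the erasure pattern $\theta^n$. Since $q(0\mid j)+q(1\mid j)=q({?}\mid j)=1$, summing over $y_n,y_{n-1},\ldots,y_1$ in turn shows that the sequences $y^n$ with this erasure pattern have total weight $1$. At most $2^b$ of them can therefore satisfy $Q(y^n)\geq2^{-b}$, and $\Psi$ maps these to at most $2^b$ messages. As $M$ is uniform and independent of $\theta^n$,
\begin{equation*}
\Pr\left(\Psi(Y^n)=M,\ W_n\leq b\right)\leq\frac{2^b}{N}.
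\end{equation*}
By \eqref{eq:conc}, $\Pr(W_n>b)\leq n/\gamma^2$. Adding the two bounds proves the first claim, and the choice $\gamma=n^{2/3}$ proves the second.
\end{proof}

\appendices
\section{Evaluation of the Capacity Expression}
\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Given $(\delta_0,\ldots,\delta_{k-1})\in[0,1]^k$, let $w_0=1$ and $w_{j+1}=\eb\,\delta_jw_j$. The denominator of \eqref{eq:R} is $\sum_{j=0}^kw_j$, and its numerator is
\begin{align*}
\sum_{j=0}^{k-1}\eb\,w_jH_2(\delta_j)
&\stackrel{(a)}{\leq}\sum_{j=0}^{k-1}\eb\,w_j\left[\log(1+u_{j+1})-\delta_j\log u_{j+1}\right]\\
&\stackrel{(b)}{=}\sum_{j=0}^{k-1}\left[\rho\,w_j+w_j\log u_j-w_{j+1}\log u_{j+1}\right]\\
&\stackrel{(c)}{=}\rho\sum_{j=0}^{k}w_j,
\end{align*}
where
\begin{itemize}
\item[(a)] is Gibbs' inequality with $\alpha=\delta_j$ and $\beta=\delta_j^*$.
\item[(b)] uses \eqref{eq:bellman} and the definition of $w_{j+1}$.
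\item[(c)] telescopes, with $\log u_0=0$ and $\log u_k=-\rho$.
\end{itemize}
Hence $R_\varepsilon\leq\rho$ on $[0,1]^k$, with equality at $(\delta_0^*,\ldots,\delta_{k-1}^*)$.

Started from any $\delta_{k-1}\in[0,\frac12]$, the recursion \eqref{eq:deltas} stays in $[0,1)$, so the domain of \eqref{eq:capacity} is a subset of $[0,1]^k$. It remains to check that this subset contains $(\delta_0^*,\ldots,\delta_{k-1}^*)$. We already know that $\delta_{k-1}^*\leq\frac12$ and $\delta_k^*=0$. For $0\leq j\leq k-2$, Eqs.~\eqref{eq:star} and \eqref{eq:u} give
\begin{equation*}
\frac{1-\delta^*_{j+1}}{\delta^*_{j+1}}\left(\frac{1-\delta^*_{j+1}}{1-\delta^*_{j+2}}\right)^{\eb}
=\frac{1}{u_{j+2}}\left(\frac{1+u_{j+3}}{1+u_{j+2}}\right)^{\eb}
=\frac{1}{u_{j+2}}\cdot\frac{u_{j+2}}{u_{j+1}}=\frac{1}{u_{j+1}}.
\end{equation*}
At this point the right side of \eqref{eq:deltas} therefore equals $1/(1+1/u_{j+1})=\delta_j^*$, as required.
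\end{proof}

\end{document}
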